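\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\title{The Topology of Instanton Moduli Spaces \\[6pt] on the Noncommutative Four-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
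\newcommand{\R}{\mathcal{R}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\U}{\textup{U}}
\newcommand{\BU}{\textup{BU}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\Gr}{\textup{Gr}}
\newcommand{\St}{\textup{St}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\HB}{H^{\textup{BM}}}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\textup{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\subjclass[2020]{Primary 58B34; Secondary 14D21, 58D27, 81T13}

\begin{abstract}
We determine all Betti numbers of the moduli space of framed $\U(n)$ instantons of charge $k$ on the Connes--Landi sphere $S^4_\theta$, for irrational $\theta$ and for every $n$ and $k$. Their generating function is an explicit infinite product. We show that every rational cohomology class of the moduli space comes from the space of all connections. We then prove the Atiyah--Jones conjecture for $S^4_\theta$, with the optimal range: the map from the moduli space to the space of all connections is $(2k+1)$-connected when $n\geq 2$, and homologically $k$-connected when $n=1$.
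\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to describe the global topology of the moduli spaces of instantons on the noncommutative four-sphere $S^4_\theta$ of \cite{cl}, in every rank and charge, when $\theta$ is irrational.

Two classical results indicate what such a description might look like. On a Riemann surface, Atiyah and Bott \cite{ab} showed that the equivariant cohomology of the space of Yang--Mills minima is a quotient of that of the space of all connections, and they computed its Betti numbers. On $S^4$, Atiyah and Jones \cite{aj} conjectured that the framed instanton moduli space has the homotopy type of the space of all connections through a range of dimensions which grows with the charge $k$. Boyer, Hurtubise, Mann and Milgram \cite{bhmm} proved this for $\textup{SU}(2)$, in a range of about $k/2$. Kirwan \cite{kir} gave another approach, based on the ADHM construction \cite{adhm}.

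On $S^4_\theta$, Brain and Landi \cite{bl} used monads to construct families of instantons of arbitrary charge, and counted $8k-3$ parameters in rank two. Their parameter spaces are noncommutative. Ordinary parameters, subject to deformed ADHM equations, were extracted in \cite{bl2,bvs}, and the local structure of the moduli space was studied in \cite{blvs}. Cirio, Landi and Szabo \cite{cls}, using \cite{ns}, studied the smooth moduli space of torsion-free sheaves defined by the complex ADHM equation, and Peterka \cite{pet} classified the vector bundles on $S^4_\theta$. These works leave open what the instanton moduli space looks like as a whole, and whether it differs from the classical one.

Let $\M_{n,k}$ be the moduli space of all framed $\U(n)$ instantons of charge $k$ on $S^4_\theta$, and write $P_t$ for the Poincar\'e polynomial. Our first result (Theorem~\ref{thm betti}) is the formula
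\begin{equation}\label{eqn main}
\sum_{k\geq 0}P_t(\M_{n,k})\,q^k=\prod_{m\geq 1}\,\prod_{a=0}^{n-1}
\frac{\big(1+t^{2(nm+a)-1}q^m\big)^2}{\big(1-t^{2(nm+a-n)}q^m\big)\big(1-t^{2(nm+a)}q^m\big)} .
\end{equation}
In particular these spaces are non-empty and connected, even for $n=1$, and they differ from their classical counterparts already in charge one. Now let $\vartheta:\M_{n,k}\to\B_{n,k}$ be the natural map to the homotopy quotient of the space of all connections by the framed gauge group. Our second result (Theorem~\ref{thm onto}) is that $\vartheta$ is surjective on rational cohomology in \emph{every} degree. This is false on the classical four-sphere, so in this respect $S^4_\theta$ behaves like a Riemann surface. The third (Theorem~\ref{thm aj}) is the Atiyah--Jones conjecture for $S^4_\theta$: the map $\vartheta$ is $(2k+1)$-connected for $n\geq2$ and homologically $k$-connected for $n=1$, and neither range can be improved.

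The reason that such complete answers exist is that, for irrational $\theta$, a monad can degenerate only at a classical point of $S^4_\theta$. These points form a pair of two-spheres. The space of all connections turns out to be governed by the same two spheres, and the spectral sequence which measures the effect of removing the degenerate monads collapses.

We proceed in four stages. Sect.~\ref{section monads} identifies $\M_{n,k}$ with an open subset of a smooth variety of monads. This is preparatory: it is the reciprocity argument of Corrigan and Goddard \cite{cg} with coefficients in a noncommutative torus, and we give the details since completeness is not claimed in \cite{bl,bvs}. Sect.~\ref{section connections} analyses $\B_{n,k}$ by means of Rieffel's theorems on noncommutative tori. In Sect.~\ref{section hecke} we compute the cohomology of spaces of monads with prescribed degeneracies, combining Hecke correspondences in the style of \cite{nak,bar} with a topological form of Jiang's Quot formula \cite{jiang}. Sect.~\ref{section topology} assembles these spaces into a conical resolution of the kind introduced by Vassiliev \cite{vas} and proves the three theorems.

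\section{Instantons and Monads}\label{section monads}

Throughout, $\theta$ is irrational, $\lambda=\exp(2\pi\mathrm{i}\theta)$, and $W=\C^n$ with $n\geq1$. We first fix our description of the sphere and of its instantons. We then reduce the study of the moduli space to linear algebra.

\subsection{The sphere and its classical points}\label{section sphere}
Let $A_\theta$ be the $C^*$-algebra generated by unitaries with $U_2U_1=\lambda U_1U_2$. The torus $\TT^2$ acts on it by rescaling $U_1,U_2$, and on $S^4=\C^2\cup\{\infty\}$ by rescaling the coordinates $z_1,z_2$. Following \cite{cdv}, we realise $A:=C(S^4_\theta)$ as the algebra of equivariant continuous maps $S^4\to A_\theta$. Smooth functions and forms on $S^4_\theta$ are the equivariant smooth $A_\theta$-valued functions and forms, with the classical exterior derivative and Hodge operator. We put $\zeta_j=z_jU_j$ and $r=|z|$. The usual generators of $A$ are then $2\zeta_j/(1+r^2)$ and $(1-r^2)/(1+r^2)$.

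The \emph{classical points} of $S^4_\theta$ are the characters $\zeta_j\mapsto x_j$ of $A$. They form the space
$$X^+=X\cup\{\infty\},\qquad X=\{x\in\C^2~|~x_1x_2=0\},$$
a union of two spheres meeting in two points. Thus $X^+\simeq S^1\vee S^2\vee S^2$. An element of $A$ is determined by its values on the closed disc $\DD=\{z_1,z_2\geq0\}\cup\{\infty\}$. The only constraint on these values is that along $\partial\DD$ they be fixed by the stabilisers, and such boundary values make up the algebra $C(X^+)$. Hence
\begin{equation}\label{eqn pullback}
A=\{f\in C(\DD,A_\theta)~|~f|_{\partial\DD}\in C(X^+)\}.
\end{equation}

A \emph{framed module} of rank $n$ is a Hermitian finitely generated projective right module $\E$, together with a unitary identification of its fibre at $\infty$ with $W$. We use such modules both over $A$ and over $C^\infty(S^4_\theta)$. The latter algebra is dense and closed under holomorphic functional calculus, so this makes no difference to isomorphism classes or to weak homotopy types. One has \cite{pet}
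$$K_0(A)=\ZZ[A]\oplus\ZZ\beta,\qquad K_1(A)=0,$$
where $\beta+2[A]$ is the class of the basic instanton module. We say that $\E$ has \emph{charge} $k$ if $[\E]=n[A]+k\beta$; the opposite sign is used in \cite{bl}.

An \emph{instanton} is a Hermitian connection with anti-self-dual curvature. Let $\G(\E)$ be the group of unitary automorphisms of $\E$ equal to the identity at $\infty$. It acts freely on the affine space of Hermitian connections, and the homotopy quotient is $B\G(\E)$. We define
$$\M_{n,k}=\coprod\nolimits_{\E}\{\text{instantons on }\E\}/\G(\E),\qquad \B_{n,k}=\coprod\nolimits_\E B\G(\E),$$
using the $C^\infty$ topology. Here $\E$ runs over the isomorphism classes of framed modules of rank $n$ and charge $k$; we shall see that there is just one.

\subsection{The deformed ADHM construction}
Let $V$ be a Hermitian vector space of dimension $k$. We consider linear maps $B_1,B_2:V\to V$, $I:W\to V$ and $J:V\to W$, and the equations (\emph{cf}. \cite{bvs,cls})
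\begin{align}
B_1B_2-\lambda B_2B_1+IJ&=0,\label{eqn complex}\\
[B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J&=0.\label{eqn real}
\end{align}
The data are \emph{stable} if no proper subspace invariant under $B_1,B_2$ contains $\im I$. They are \emph{regular} if, in addition, no non-zero invariant subspace lies in $\ker J$. Let $N_k$ be the space of stable solutions of \eqref{eqn complex} modulo $\GL(V)$, and let $M_k\subset N_k$ be the open subset of regular ones. Regular orbits are closed, so by the Kempf--Ness theorem \cite{king} the space $M_k$ is also the space of regular solutions of both equations modulo $\U(V)$.

Put $\bV=V\otimes A_\theta$, $\bW=W\otimes A_\theta$ and
\begin{equation}\label{eqn dressed}
\bB_j=B_j\otimes U_j^*,\qquad \bI=I\otimes1,\qquad \bJ=J\otimes U_1^*U_2^* .
\end{equation}
For $z\in\C^2$ we define $a:\bV\to\bV\oplus\bV\oplus\bW$ and $b:\bV\oplus\bV\oplus\bW\to\bV$ by
$$a=(\bB_1-z_1,\ \bB_2-z_2,\ \bJ)^{\textup{t}},\qquad b=(-(\bB_2-z_2),\ \bB_1-z_1,\ \bI).$$
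The operators $ba$ and $bb^*-a^*a$ are independent of $z$, and their vanishing is equivalent to \eqref{eqn complex} and \eqref{eqn real} respectively. With $\Theta=\textup{diag}(\lambda U_2,U_1,1)$, the maps $\sigma=\Theta^*a\,U_2U_1$ and $\tau=b\,\Theta$ are equivariant:
\begin{equation}\label{eqn monad}
\sigma=(B_1-\bar\lambda\zeta_1,\ B_2-\lambda\zeta_2,\ J)^{\textup{t}},\qquad \tau=(-\lambda(B_2-\zeta_2),\ B_1-\zeta_1,\ I).
\end{equation}
This is the monad attached to the data.

\begin{lem}\label{lem invertible}
The operator $bb^*$ is invertible if $z_1z_2\neq0$. If the data are stable, it is invertible for all $z$.
\end{lem}

\proof If $bb^*$ is not invertible, some state of $\textup{End}(V)\otimes A_\theta$ vanishes on it. So there are a representation $H$ of $A_\theta$ and a non-zero $\eta\in V\otimes H$ with
$$(B_j^*\otimes1)\eta=\bar z_j(1\otimes U_j^*)\eta,\qquad (I^*\otimes1)\eta=0.$$
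Let $V_0$ and $H_0$ be the smallest subspaces with $\eta\in V_0\otimes H_0$. Then $V_0^\perp$ violates stability. If $z_1z_2\neq0$, the finite-dimensional space $H_0$ is invariant under both $U_j^*$. Taking determinants gives $\lambda^{\dim H_0}=1$, which is impossible.\endproof

For a regular solution of both equations, $\rho^2:=a^*a=bb^*$ is therefore invertible, and
$$\Pp=1-a\rho^{-2}a^*-b^*\rho^{-2}b$$
is a projection. Let $\mathsf{z}=\left(\begin{smallmatrix}z_1&-\bar z_2\\ z_2&\bar z_1\end{smallmatrix}\right)$. The matrix $(a,b^*)\mathsf{z}^{-1}$ is smooth at $\infty$, so $\Pp$ extends smoothly there, with image $\bW$. Thus $\Theta^*\Pp\Theta$ defines a framed module, isomorphic to $\ker\tau/\im\sigma$. The curvature of its Grassmann connection is a combination of the entries of $\D\mathsf{z}\wedge\D\mathsf{z}^*$, which are anti-self-dual. The basic instanton is the case $n=2$, $k=1$, $B_1=B_2=0$.

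\begin{prop}\label{prop complete}
This construction is a homeomorphism from $\coprod_{k\geq0}M_k$ onto the moduli space of framed instantons of rank $n$.
\end{prop}

\proof If $\E$ is the image of a projection $e$, then $E_z=\im e(z)$ defines an equivariant bundle of Hilbert $A_\theta$-modules over $S^4$, with $E_\infty=\bW$. An instanton on $\E$ is an invariant anti-self-dual connection $\n$ on $E$. We reconstruct the data from it, working in the flat metric of $\C^2$ and in the radial gauge at $\infty$. In this gauge the connection form is $O(r^{-3})$ and its derivatives are $O(r^{-4})$.

\emph{Step 1: harmonic spinors.} Write $\n_j,\n_{\bar j}$ for the covariant derivatives along $\partial/\partial z_j$, $\partial/\partial\bar z_j$, and put $\square=\n_1\n_{\bar1}+\n_2\n_{\bar2}$. The Dirac operator and its adjoint are
\begin{align*}
D(\xi,\eta)&=(\n_{\bar1}\xi-\n_2\eta,\ \n_{\bar2}\xi+\n_1\eta),\\
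D^*(\psi_1,\psi_2)&=-(\n_1\psi_1+\n_2\psi_2,\ \n_{\bar1}\psi_2-\n_{\bar2}\psi_1),
\end{align*}
and anti-self-duality gives $D^*D=-\square$. On the round sphere the corresponding operator is $\n^*\n+3$, and the conformal Laplacian is $\n^*\n+2$. By elliptic theory over $C^*$-algebras \cite{mf} both are invertible, and the weak $L^2$ solutions of $D^*\psi=0$ on $S^4$ are smooth and form a finitely generated projective $A_\theta$-module $\bV$. By conformal covariance we view its elements as solutions on $\C^2$. Conversely, any solution on $\C^2$ which is $O(r^{-2})$ belongs to $\bV$. Indeed, on $S^4$ it grows at most like the inverse of the distance to $\infty$, so it is in $L^2$, and a cut-off argument shows that it is a weak solution.

Let $\TT^2$ act on spinors as on the forms $\psi_1\D\bar z_1+\psi_2\D\bar z_2$, and let $V$ be the invariant part of $\bV$. Right multiplication by monomials in $U_1,U_2$ carries $V$ onto all the other weight spaces. Hence $\bV=V\otimes A_\theta$ and $\dim V<\infty$. We give $\bV$ the flat $L^2$ product for the measure $\pi^{-2}\D^4z$, and write $\psi_j(z):\bV\to E_z$ for evaluation. Smoothness at $\infty$ gives expansions
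$$\psi_1=r^{-4}(z_1\bI^*+\bar z_2\bJ)+O(r^{-4}),\qquad \psi_2=r^{-4}(z_2\bI^*-\bar z_1\bJ)+O(r^{-4}),$$
which define $\bI$ and $\bJ$. We also put $\bB_j=\int z_j\psi^*\psi$. By equivariance these operators have the form \eqref{eqn dressed}, and we build $a$ and $b$ from them.

\emph{Step 2: the embedding.} If $g=O(r^{-4})$, the equation $\square u=g$ has a unique solution tending to zero at infinity, and it satisfies $u=O(r^{-3/2})$, $\n u=O(r^{-5/2})$. To see this, solve first for compactly supported $g$ by inverting the conformal Laplacian. Kato's inequality holds in each state of $A_\theta$, so the maximum principle with the barrier $(1+r^2)^{-3/4}$ bounds $\sup(1+r)^{3/2}\|u\|$ by a multiple of $\sup(1+r)^{7/2}\|g\|$. This gives existence in general, and uniqueness. The gradient bound follows from rescaled interior estimates.

Since $\square(z_jr^{-2})=-z_jr^{-4}$ for the trivial connection, and likewise for $\bar z_j$, we obtain $\chi_j:\bV\to E$ and $\phi:\bW\to E$ with
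$$\square\chi_j=-\psi_j,\quad \chi_j=r^2\psi_j+O(r^{-3/2}),\qquad \square\phi=0,\quad \phi=1+O(r^{-3/2}).$$
Put $w=(-\chi_2,\chi_1,\phi)$, so that $\square w=(\psi_2,-\psi_1,0)$. The spinors $D(w,0)-\psi b$ and $D(0,w)+\psi a^*$ are killed by $D^*$ and are $O(r^{-2})$, so their columns lie in $\bV$. Stokes' theorem and the expansion of $\psi$ give
$$\int\psi^*D(w,0)=(0,0,\bI)=\int\psi^*\psi\, b,\qquad \int\psi^*D(0,w)=-(0,0,\bJ^*)=-\int\psi^*\psi\, a^*.$$
Both spinors therefore vanish, that is,
\begin{equation}\label{eqn key}
\n_{\bar j}w=\psi_jb,\qquad \n_1w=-\psi_2a^*,\qquad \n_2w=\psi_1a^*.
\end{equation}
The Leibniz rule now gives $\square(wa)=\square(wb^*)=0$. Both $wa$ and $wb^*$ tend to zero at infinity, by the expansions above, so $wa=0=wb^*$. Differentiating these identities and using \eqref{eqn key} yields $\psi_jba=0$ and $\psi_ja^*a=\chi_j=\psi_jbb^*$. Hence the constants $ba$ and $bb^*-a^*a$ vanish, which proves \eqref{eqn complex} and \eqref{eqn real}.

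\emph{Step 3: regularity.} Suppose that a subspace violates regularity. Take the trace of \eqref{eqn real} over it, or over its complement if it violates stability. This produces a subspace $V_0\neq0$ which is invariant under all $B_j,B_j^*$ and killed by $I^*$ and $J$. For $z_1z_2\neq0$, the map $(a,b^*)$ restricts to a left-invertible endomorphism of $(V_0\otimes A_\theta)^2$, by Lemma~\ref{lem invertible}. This endomorphism is invertible, as $A_\theta$ has a faithful trace. So the $\chi_j$, and hence the $\psi_j$, vanish identically on $V_0$, a contradiction.

By \eqref{eqn key} we have $(\n w)w^*=0$. Thus $ww^*$ is parallel, and so equals $1$. Then $\Pp-w^*w$ is a continuous family of projections tending to zero at infinity, so it vanishes. It follows that $w^*$ identifies $\n$ with the Grassmann connection of $\Pp$. It respects the framings, and is smooth at $\infty$ because it is constant in radial gauges.

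\emph{Step 4: uniqueness.} Start instead with regular data. Regard $\Pp$ as a map $w=(-\chi_2,\chi_1,\phi)$ onto its image, and put $\psi_j=\chi_j\rho^{-2}$. Differentiating $\Pp$ gives \eqref{eqn key}. The relations $[\n_{\bar1},\n_{\bar2}]w=0=[\n_1,\n_2]w$ then give $D^*\psi=0$, and hence $\square w=(\psi_2,-\psi_1,0)$. Denote by primes the objects reconstructed from this instanton. Since $\psi=O(r^{-3})$, we have $\psi=\psi'g$ for some $g:V\to V'$, and then $w=w'(g\oplus g\oplus1)$ by the uniqueness in Step 2. Comparing the two versions of \eqref{eqn key} gives
$$gB_j=B_j'g,\qquad gB_j^*=B_j'^*g,\qquad gI=I',\qquad gJ^*=J'^*.$$
Moreover $wb^*=0$ implies $\bI^*=\lim_{r\to\infty}(\bar z_1\chi_1+\bar z_2\chi_2)$, so $I^*=I'^*g$. Thus $g^*g$ commutes with the $B_j$ and fixes $\im I$. By stability $g^*g=1$, and by stability of the primed data $g$ is onto.

Finally, both constructions are continuous. For the inverse one, this is because the projection $1-D(D^*D)^{-1}D^*$ onto $\bV$, formed on $S^4$, depends continuously on $\n$.\endproof

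We shall check in Lemma~\ref{lem class} that the charge is $\dim V$, so that $\M_{n,k}=M_k$. The family of framed modules just constructed is then classified by a map
$$\vartheta:\M_{n,k}\to\B_{n,k}.$$
This is the map induced by including the instantons among all connections.

\subsection{The space of stable monads}
Evaluating \eqref{eqn monad} at a classical point $x\in X$ gives linear maps $\sigma_x$ and $\tau_x$. For stable data $\tau_x$ is onto, and we regard $\sigma_x$ as a map
$$\sigma_x:V\to K_x:=\ker\tau_x$$
between vector bundles over $N_k$, of ranks $k$ and $k+n$. These bundles have the same total Chern class, since $K_x\oplus V\cong V\oplus V\oplus W$. The kernel of $\sigma_x$ consists of the vectors in $\ker J$ on which $(B_1,B_2)$ acts by the scalars
$$\hat x:=(\bar\lambda x_1,\lambda x_2)\in X.$$

\begin{lem}\label{lem transversal}
The space $N_k$ is a smooth variety of complex dimension $2nk$. At each point $m\in N_k$:
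\begin{enumerate}
\item $\sum_{x\in X}\dim\ker\sigma_x\leq k$, and the sum is zero if and only if $m\in M_k$;
\item the derivative $T_mN_k\to\bigoplus_{x\in X}\Hom(\ker\sigma_x,\coker\sigma_x)$ is surjective.
\end{enumerate}
\end{lem}

\proof The kernels lie in distinct joint eigenspaces, so their sum is direct. On a non-zero invariant subspace of $\ker J$ we have $B_1B_2=\lambda B_2B_1$, so one $B_j$ is singular there, as $\lambda$ is not a root of unity. Its kernel is preserved by the other, and so contains a joint eigenvector with eigenvalues in $X$. This proves (1).

Let $L$ be the linearisation of \eqref{eqn complex} and let $S\subset\ker J$ be an invariant subspace. We claim that $L$ maps the variations with $\delta B_j|_S=0$ and $\delta J|_S=0$ onto $\Hom(V/S,V)$. If $\eta:V\to V/S$ annihilates the image under the trace pairing, then $B_2\eta=\lambda\eta B_2$, $\eta B_1=\lambda B_1\eta$ and $\eta I=0$. Stability applied to $\ker\eta$ gives $\eta=0$, as claimed. The case $S=0$ gives smoothness and the dimension, since $\GL(V)$ acts freely and properly on stable data.

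Now take $S=\bigoplus_x\ker\sigma_x$. On $\ker\sigma_x$ one has $L(\delta)=\tau_x(\delta B_1,\delta B_2,\delta J)^{\textup{t}}$. Given any maps $\ker\sigma_x\to K_x$, choose a variation $\delta$ for which $(\delta B_1,\delta B_2,\delta J)^{\textup{t}}$ extends them. Then $L(\delta)$ vanishes on $S$, so by the claim we can correct $\delta$ to a tangent vector without changing it on $S$. This proves (2).\endproof

From now on we use the notation
$$\kappa(e)=1+\lfloor e/n\rfloor\quad(e=0,1,2,\ldots),\qquad \ep=\min(n,2),$$
and the elementary inequalities
\begin{equation}\label{eqn inequalities}
2e\geq\ep\,\kappa(e)\quad(e\geq1),\qquad 2e+2n-1\geq\ep\,\kappa(e)\quad(e\geq0).
\end{equation}
Coefficients are integral unless we say otherwise. The next result shows that the topology of $N_k$, unlike that of $M_k$, is undeformed.

\begin{prop}\label{prop N}
The space $N_k$ has the homotopy type of a finite simply connected complex. Its cohomology is free abelian, and
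\begin{equation}\label{eqn N}
\sum_{k\geq0}P_t(N_k)\,q^k=\prod_{e\geq0}\big(1-t^{2e}q^{\kappa(e)}\big)^{-1}.
\end{equation}
The map $H^*(\BU)\to H^*(N_k)$ defined by $V$ is surjective, and it is bijective in degrees less than $\ep(k+1)$.
\end{prop}

\proof For $\lambda=1$, the space $N_k$ is the moduli space of framed torsion-free sheaves on $\CP^2$. It has the homotopy type of a finite connected complex with even cells, counted by \eqref{eqn N} \cite[\S3]{ny}, and its integral cohomology is generated by the Chern classes of $V$ \cite{mn}.

Let $\lambda$ vary over the unit circle. The proof of smoothness above applies to every $\lambda$, so the spaces $N_k$ form a smooth family. By \cite{king} each is obtained by setting the left-hand side of \eqref{eqn real} equal to $1$ and dividing by $\U(V)$. The function $f=\|(B_1,B_2,I,J)\|^2$ is proper on the total space. On each fibre it is a multiple of the moment map for scalar multiplication by $\U(1)$. Its fibrewise critical points are thus fixed points, at which all homogeneous $\GL(V)$-invariant polynomials of positive degree vanish. Such points form a compact set, since the stable quotient is projective over the affine one. For large $c$, each fibre therefore retracts onto its part $f\leq c$, and these parts form a fibre bundle by Ehresmann's theorem. So the homotopy type of $N_k$, together with $V$, is independent of $\lambda$.

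By \eqref{eqn N}, $P_t(N_k)$ counts the monomials of weight at most $k$ in generators of degree $2e$ and weight $\kappa(e)$, $e\geq1$, whereas $P_t(\BU)$ counts all of them. The last assertion now follows from \eqref{eqn inequalities}.\endproof

\section{The Space of All Connections}\label{section connections}

We now replace $\vartheta$ by a map which involves only the classical points. A map is called $c$-connected if it is bijective on $\pi_i$ for $i<c$ and surjective for $i=c$.

\subsection{Reduction to the classical points}
Let $\iota:\C^R\to\C^{R+n}$ be the standard inclusion. For a framed module $\F$ of rank $R+n$, let $\St(\F)$ be the space of left-invertible module maps $A^R\to\F$ equal to $\iota$ at $\infty$. By polar decomposition it retracts onto the subspace of isometries. This subspace is the union of the spaces $\G(\F)/\G(\E)$, over the classes $\E$ with $A^R\oplus\E\cong\F$. Hence $\St(\F)$ is the homotopy fibre of the map
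\begin{equation}\label{eqn stabilise}
\B_{n,k}\to\B_{R+n,k},\qquad \E\mapsto A^R\oplus\E.
\end{equation}
More generally, the homotopy pull-back of \eqref{eqn stabilise} along a family of modules $\F$ is the bundle with fibres $\St(\F)$, mapped to $\B_{n,k}$ by taking cokernels. We define $\St(\F|X^+)$ in the same way for the vector bundle obtained by restricting $\F$ to $X^+$.

\begin{lem}\label{lem restriction}
The restriction map $\St(\F)\to\St(\F|X^+)$ is a weak homotopy equivalence.
\end{lem}

\proof Let $Y$ be the space of left-invertible $(R+n)\times R$ matrices over $A_\theta$. Projective $A_\theta$-modules satisfy cancellation \cite{r1}, so $Y\simeq\U_{R+n}(A_\theta)/\U_n(A_\theta)$. For irrational $\theta$ and every $n\geq1$, the inclusion $\U_n(A_\theta)\to\U_{n+1}(A_\theta)$ is a weak equivalence \cite{r2}. So $Y$ is weakly contractible. Now trivialise $\F$ as a bundle of $A_\theta$-modules over the disc $\DD$. By \eqref{eqn pullback}, our map is a pull-back of the fibration $\textup{Map}(\DD,Y)\to\textup{Map}(\partial\DD,Y)$, whose fibres are non-empty and weakly contractible.\endproof

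The space $\St(\F|X^+)$ consists of based sections of a bundle over a two-dimensional complex, whose fibre is equivalent to the $2n$-connected space $\U(R+n)/\U(n)$. The map \eqref{eqn stabilise} is therefore $(2n-1)$-connected.

Let $A_0\subset A$ be the ideal of elements vanishing at $\infty$. On finite complexes, the limit $\coprod_{k\in\ZZ}\B_{\infty,k}$ represents the functor $Y\mapsto K_0(C(Y)\otimes A_0)$. Since $K_0(A_0)=\ZZ\beta$ and $K_1(A_0)=0$, Bott periodicity shows that multiplication by $\beta$ is a weak equivalence
\begin{equation}\label{eqn bott}
\BU\simeq\B_{\infty,k}.
\end{equation}
In particular $\B_{n,k}$ is connected, in agreement with \cite{pet}, and it is simply connected if $n\geq2$.

\subsection{A family of modules over the stable monads}
For any stable triple $(B_1,B_2,I)$, Lemma~\ref{lem invertible} shows that $\ker\tau$ is an equivariant bundle of projective $A_\theta$-modules over $\C^2$. For large $r$ it is trivialised by the map
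$$\bV\oplus\bW\ni(v,w)\mapsto(-\bar\lambda\zeta_1v/r,\ -\lambda\zeta_2v/r,\ w),$$
followed by orthogonal projection. We use this trivialisation to extend it over $\infty$. The result is a projective $A$-module $\K$ with fibre $V\oplus W$ at $\infty$. If \eqref{eqn complex} holds, then $(1+r^2)^{-1/2}\sigma$ is a module map $V\otimes A\to\K$, equal to the inclusion of $V$ at $\infty$. For regular data it is left-invertible, and its cokernel is the framed module of the instanton.

\begin{lem}\label{lem class}
For any compact family of stable triples, $[\K]=[V\oplus W]\cdot[A]+[V]\cdot\beta$. In particular, the instantons parameterised by $M_k$ have charge $k$. Moreover $\beta$ restricts to zero on $X^+$.
\end{lem}

\proof Replacing $W$ by $W\oplus V$ and $I$ by $(I,0)$ adds $V\otimes A$ to $\K$. Through stable triples we may deform $(I,0)$ to $(I,1)$, and then shrink $B_1,B_2,I$ to zero. We arrive at $(W\otimes A)\oplus(V\otimes\K_0)$, where $\K_0=\ker(\lambda\zeta_2,-\zeta_1,1)$. This proves the formula with $[\K_0]-2[A]$ in place of $\beta$, and the case of the basic instanton shows that these two classes agree.

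On the axis $x_2=0$, the bundle $\K_0$ has the frame $(1,0,0)$, $(0,1,x_1)$. Relative to the trivialisation at infinity, these vectors have winding numbers $-1$ and $1$. So $\K_0$ has degree zero on this sphere, and likewise on the other. Hence it is trivial on $X^+$.\endproof

Choose a smooth bundle $V^\perp$ on $N_k$ with $V\oplus V^\perp=\C^R$. Then $\F=\K\oplus(V^\perp\otimes A)$ is a family of framed modules of rank $R+n$ over $N_k$. By the lemma, for $R$ large its restriction to $N_k\times X^+$ is trivial, compatibly with the framing. We choose a trivialisation which is smooth on each branch of $N_k\times X$. It turns $(1+r^2)^{-1/2}\sigma\oplus1$ into a map
\begin{equation}\label{eqn s}
s:N_k\times X^+\to\Hom(\C^R,\C^{R+n}),\qquad s(m,\infty)=\iota,
\end{equation}
with the same kernels and cokernels as the maps $\sigma_x$. Let $\Omega$ be the space of continuous maps from $X^+$ to the injective elements of $\Hom(\C^R,\C^{R+n})$ which send $\infty$ to $\iota$. We define
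$$\vartheta':M_k\to N_k\times\Omega,\qquad \vartheta'(m)=(m,s(m,\cdot\,)).$$

\begin{prop}\label{prop factor}
For $R$ large, and up to weak equivalence, $\vartheta$ is the composite of $\vartheta'$ with a map $\vartheta'':N_k\times\Omega\to\B_{n,k}$ which is $(\ep(k+1)-1)$-connected and injective on rational homology in degrees at most $4nk$. The homology of $\B_{n,k}$ is that of $\BU\times\textup{Map}_*(X^+,\U/\U(n))$, and so does not depend on $k$.
\end{prop}

\proof By Lemma~\ref{lem restriction}, $N_k\times\Omega$ is weakly equivalent to the bundle $\St(\F)$ over $N_k$, and taking cokernels gives the factorisation. The map $\vartheta''$ is a homotopy pull-back of the map $N_k\to\B_{R+n,k}$ classifying $\F$. By Lemma~\ref{lem class}, the composite of the latter with the $(2R+2n-1)$-connected map to $\B_{\infty,k}\simeq\BU$ classifies $V$. This composite is $(\ep(k+1)-1)$-connected, by Prop.~\ref{prop N} and Whitehead's theorem. The connectivity of $\vartheta''$ follows.

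Now let $Y$ be a finite $l$-skeleton of $\BU$ through which $N_k\to\BU$ factors, with $l>4nk$. For $R$ large compared with $l$, the family $\F$ is pulled back from a family on $Y$ classified by an $l$-connected map $Y\to\B_{R+n,k}$. The reduced class of this family is a multiple of $\beta$, so it is trivial on $Y\times X^+$. Up to a self-equivalence of its source, $\vartheta''$ therefore factors as
$$N_k\times\Omega\to Y\times\Omega\to\B_{n,k}.$$
The first arrow is injective on rational homology by Prop.~\ref{prop N}, and the second is $l$-connected. This proves the injectivity. Letting $l$ and $R$ grow gives the last assertion.\endproof

\section{Monads with Prescribed Degeneracies}\label{section hecke}

Fix distinct points $\bx=(x^1,\ldots,x^l)$ of $X$ and multiplicities $\bp=(p_1,\ldots,p_l)$ with sum $p$. In this section we find a basis for the cohomology of the space
$$Z_k(\bx,\bp)=\{(m,S_1,\ldots,S_l)~|~m\in N_k,\ S_i\subset\ker\sigma_{x^i},\ \dim S_i=p_i\}.$$
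By Lemma~\ref{lem transversal}, it is cut out transversally in a product of Grassmann bundles. It is thus a complex manifold, of dimension $2nk-\sum_ip_i(p_i+n)$.

\subsection{The Hecke correspondence}
Let $Q_k(\bx,\bp)$ be defined in the same way, using $p_i$-dimensional quotients $T_i$ of $\coker\sigma_{x^i}$ in place of subspaces of the kernel. Dividing a monad by its degenerate part relates the two kinds of space. The deformation appears only through the rotation $x\mapsto\hat x$.

\begin{lem}\label{lem hecke}
Passing from $V$ to $V'=V/\bigoplus_iS_i$ gives an isomorphism $Z_k(\bx,\bp)\cong Q_{k-p}(\hat\bx,\bp)$, under which $S_i\cong T_i$.
\end{lem}

\proof The data induced on $V'$ are stable. Choose a splitting $V=S\oplus V'$, where $S=\bigoplus_iS_i$, and write
$$B_j=\begin{pmatrix}y_j&c_j\\0&B_j'\end{pmatrix},\qquad I=\begin{pmatrix}c_0\\ I'\end{pmatrix},\qquad J=\begin{pmatrix}0&J'\end{pmatrix},$$
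where $y=\hat x^i$ on $S_i$. Let $c^i:V'\oplus V'\oplus W\to S_i$ be the $i$-th component of $(-\lambda c_2,c_1,c_0)$. The off-diagonal part of \eqref{eqn complex} says that $c^i\sigma'_{\hat x^i}=0$ for each $i$. A change of splitting adds $\varphi\tau'_{\hat x^i}$ to $c^i$, with $\varphi:V'\to S_i$ arbitrary. Extensions of the primed data by $S$ are therefore classified by the induced maps $\coker\sigma'_{\hat x^i}\to S_i$.

The invariant subspace generated by $\im I$ maps onto $V'$. So the extension is unstable exactly when, for some $i$, there is a functional $f$ on $V$, non-zero on $S_i$, with $fI=0$ and $fB_j=\hat x^i_jf$. These conditions say that $f$ vanishes on the other summands of $S$ and that $f|_{S_i}\,c^i+f|_{V'}\,\tau'_{\hat x^i}=0$. Hence the extension is stable exactly when all the classifying maps are surjective. Stable data have no automorphisms and the constructions work in families, so the lemma follows.\endproof

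\subsection{Kernels and cokernels}
For a polynomial $F$ in $\xi_1,\ldots,\xi_p$ we put
$$\partial_pF=\prod\nolimits_{i<i'}(\xi_i-\xi_{i'})^{-1}\sum\nolimits_{w\in\mathfrak{S}_p}\textup{sgn}(w)\,wF.$$
This is a symmetric polynomial, which we evaluate on the Chern roots of a bundle of rank $p$. Up to sign, it is the push-forward of $F$ from the full flag bundle. Recall that the Schur classes $\partial_p(\xi_1^{e_1}\cdots\xi_p^{e_p})$ with $\nu>e_1>\cdots>e_p\geq0$ form a basis of $H^*(\Gr_p(\C^\nu))$.

The next lemma is a topological version of the Quot formula of \cite{jiang}. We include a proof because we need the explicit form of the isomorphism.

\begin{lem}\label{lem quot}
Let $\sigma:V\to K$ be a map of vector bundles over a complex variety $Y$, with $\operatorname{rk}K=\operatorname{rk}V+n$ and $c(K)=c(V)$. Let $Z_j\to Y$ parameterise $j$-dimensional subspaces $S$ of $\ker\sigma$, and let $Q_p\to Y$ parameterise $p$-dimensional quotients $T$ of $\coker\sigma$. There is an isomorphism
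$$\bigoplus_{j=0}^p\ \bigoplus_{n>f_{j+1}>\cdots>f_p\geq0}H^*(Z_j)\longrightarrow H^*(Q_p)$$
which, for $F\in H^*(Y)[\xi_1,\ldots,\xi_j]$, sends the class $\partial_jF$ in the summand $(j,f)$ to
\begin{equation}\label{eqn shuffle}
\pm\,\partial_p\big(F\cdot(\xi_1\cdots\xi_j)^n\,\xi_{j+1}^{f_{j+1}}\cdots\xi_p^{f_p}\big).
\end{equation}
Here the summands with $j>\operatorname{rk}V$ are omitted.
\end{lem}

\proof On $\Gr_j(V)\times_YQ_p$, put $K'=\ker(K\to T)$. The map $\sigma$ gives a section of $\Hom(S,K')$, whose zero set is $Z_j\times_YQ_p$. Express $\partial_{p-j}(\xi_{j+1}^{f_{j+1}}\cdots\xi_p^{f_p})$ in terms of elementary symmetric functions, and let $g_f$ be the result of substituting the Chern classes of $T-S$ for them. Our map pulls a class back from $Z_j$ to the zero set, multiplies it by $g_f$ and by the pull-back of the Thom class under the section, and integrates over the fibres of $\Gr_j(V)$.

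To compute it, write $\chi_E(\xi)=\prod(\xi-v)$, where $v$ runs over the Chern roots of $E$. The Gysin formula for Grassmann bundles says that, for a polynomial $\Phi$, the integral of $\partial_j\Phi\cdot c_{\textup{top}}(\Hom(S,K'))$ over $\Gr_j(V)$ is, up to sign, the coefficient of $(\xi_1\cdots\xi_j)^{-1}$ in the expansion at infinity of
$$\Phi\cdot\prod\nolimits_{i<i'}(\xi_i-\xi_{i'})\prod\nolimits_i\frac{\chi_{K'}(\xi_i)}{\chi_V(\xi_i)}.$$
By hypothesis $\chi_{K'}/\chi_V=\xi^n/\chi_T$. We may therefore replace the pair $(V,K')$ by $(T,\C^n)$. The image of $\partial_jF$ is thus the integral of $\pm\partial_jF\cdot c_j(S)^ng_f$ over $\Gr_j(T)$. Factoring the flag bundle of $T$ through $\Gr_j(T)$ shows that this is \eqref{eqn shuffle}.

Each step of the construction is induced by a morphism between derived direct images of constant sheaves on $Y$, and commutes with base change. All the spaces involved are proper over $Y$. It is therefore enough to prove that the map is an isomorphism when $Y$ is a point. If $\dim\ker\sigma=\nu$, then $Z_j=\Gr_j(\C^\nu)$ and $Q_p$ is the Grassmannian of quotients of $\C^{\nu+n}$. A set of $p$ exponents in $[0,\nu+n)$ splits uniquely into those at least $n$ and those less than $n$. So \eqref{eqn shuffle} is, up to signs, a bijection between the Schur bases.\endproof

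\subsection{A basis of tautological classes}
For each $k\geq0$, choose a set $\mathcal{U}_k\subset H^*(\BU)$ of homogeneous classes whose values on $V$ form a basis of $H^*(N_k)$. Put $\mathcal{U}_k=\emptyset$ for $k<0$. For $\be=(e_1,\ldots,e_p)\in\ZZ_{\geq0}^p$, write $\kappa(\be)=\sum_i\kappa(e_i)$. Given $u\in\mathcal{U}_{k-\kappa(\be)}$, we define
$$F_{u,\be}=u\Big(V-\sum\nolimits_i\kappa(e_i)L_i\Big)\,\xi_1^{e_1}\cdots\xi_p^{e_p}\ \in H^*(N_k)[\xi_1,\ldots,\xi_p],$$
where $L_i$ is a formal line bundle with first Chern class $\xi_i$. We divide the variables into blocks of sizes $p_1,\ldots,p_l$, which stand for the Chern roots of $S_1,\ldots,S_l$, and we write $\partial_\bp$ for the product of the operators $\partial_{p_i}$. The sequence $\be$ is \emph{admissible} if it is strictly decreasing in each block.

\begin{prop}\label{prop basis}
The classes $\partial_\bp F_{u,\be}$, with $\be$ admissible and $u\in\mathcal{U}_{k-\kappa(\be)}$, form a $\ZZ$-basis of $H^*(Z_k(\bx,\bp))$.
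\end{prop}

\proof For $p=0$ this is the choice of $\mathcal{U}_k$, and for $p>k$ both the space and the list are empty. Otherwise we use induction on $k$. By Lemma~\ref{lem hecke} the space is $Q_{k-p}(\hat\bx,\bp)$. Apply Lemma~\ref{lem quot} at each of the $l$ points in turn, taking as base the fibre product of the other factors. This expresses the cohomology as a sum of groups $H^*(Z_{k-p}(\hat\bx,\mathbf{j}))$ with $0\leq j_i\leq p_i$, for which we know bases.

Consider the effect of \eqref{eqn shuffle} on a basis element. Each old exponent $e$ becomes $e+n$, which raises $\kappa$ by one, and the new exponents have $\kappa=1$. Since $V'=V-\sum_{i=1}^pL_i$, the result is $\pm\partial_\bp F_{u,\be}$, where $\be$ is the new sequence of exponents. Every admissible pair $(u,\be)$ arises exactly once.\endproof

The polynomials $F_{u,\be}$ are permuted by $\mathfrak{S}_p$ and do not depend on the division into blocks. This is what will allow us to let the points $x^i$ collide.

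\section{The Topology of the Moduli Spaces}\label{section topology}

We now remove the degenerate monads from $N_k$. We use sheaf cohomology with compact supports $H_c^*$ and Borel--Moore homology $\HB_*$. If a locally compact space maps to a manifold, its Borel--Moore classes can be restricted to the preimage of a closed co-oriented submanifold, by cap product with the Thom class. We call this \emph{Gysin restriction}. It commutes with proper push-forward and with restriction to open sets.

\subsection{Resolving the degenerate monads}
Let $P$ be an oriented manifold and let $s:P\times X^+\to\Hom(\C^R,\C^{R+n})$ be continuous, with $s(\,\cdot\,,\infty)=\iota$. The \emph{nullity} of $m\in P$ is $\sum_x\dim\ker s(m,x)$, and $P^\circ$ denotes the open set where it is zero. The main example is \eqref{eqn s}, for which $N_k^\circ=M_k$.

Our other examples approximate $N_k\times\Omega$. Let $E_d$ be the space of maps $X^+\to\Hom(\C^R,\C^{R+n})$ which vanish at $\infty$ and are restrictions of polynomials of degree at most $d$ on $\RR^5\supset S^4$. They take arbitrary values at any $d$ points of $X$. We put
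$$P_d=N_k\times E_d,\qquad s((m,f),x)=s(m,x)+f(x),$$
and identify $N_k$ with $N_k\times\{0\}$. The same formula identifies $N_k\times\Omega$ with an open subset of $N_k\times C_0(X,\Hom(\C^R,\C^{R+n}))$. Since $\bigcup_dE_d$ is dense in the second factor, approximation of compact families gives
\begin{equation}\label{eqn limit}
H_*(N_k\times\Omega)=\varinjlim\nolimits_dH_*(P_d^\circ),
\end{equation}
and $\vartheta'$ corresponds to the inclusions $M_k\subset P_d^\circ$.

A \emph{weight} is a finite sum $h=\sum_{x\in X}h_x\delta_x$, where the $h_x$ are positive semidefinite $R\times R$ matrices. Its rank is $\sum_x\operatorname{rk}h_x$. We give weights the weak topology of measures on $X^+$, and define
$$\R_p(P)=\{(m,h)~|~\operatorname{rk}h\leq p,\ s(m,x)h_x=0\text{ for all }x\},\qquad G_p(P)=\R_p(P)\setminus\R_{p-1}(P).$$
Thus $\R_0=P$. The space
$$\Sigma=\{(m,x,L)\in P\times X\times\CP^{R-1}~|~s(m,x)L=0\}$$
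is proper over $P$, and $\R_1$ is the open mapping cylinder of $\Sigma\to P$, with $G_1=\Sigma\times(0,\infty)$. Addition of weights gives a continuous surjection
\begin{equation}\label{eqn sum}
\R_1\times_P\cdots\times_P\R_1\to\R_p\qquad(p\text{ factors}).
\end{equation}
Its target is Hausdorff, and the total trace makes its source proper over $P\times[0,\infty)$. Hence $\R_p$ is locally compact, the map \eqref{eqn sum} is proper, and $\R_{p-1}$ is closed in $\R_p$. It also follows that the map
$$\pi:G_p\to\Sym^pX,\qquad \pi(m,h)=\sum\nolimits_x(\operatorname{rk}h_x)\,x,$$
is continuous. For $P=N_k$, its fibre over $\sum_ip_ix^i$ is the bundle over $Z_k(\bx,\bp)$ of positive definite operators on $S_1,\ldots,S_l$. This is a bundle of open convex cones, and an oriented manifold of real dimension
\begin{equation}\label{eqn codim}
\dim P-\delta(\bp),\qquad \delta(\bp):=\sum\nolimits_i(p_i^2+2np_i).
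\end{equation}

The space $P^\circ$ is open in every $\R_p$. Over a point of nullity between $1$ and $p$, the fibre of $\R_p\to P$ is a non-zero closed convex cone containing no line, so its compactly supported cohomology vanishes. On $N_k$ the nullity is at most $k$. Restriction to $M_k$ therefore gives an isomorphism
\begin{equation}\label{eqn resolution}
\HB_{4nk-i}(\R_k(N_k))\cong\HB_{4nk-i}(M_k)\cong H^i(M_k).
\end{equation}

\subsection{The Betti numbers}
In this subsection coefficients are rational. The group $\HB_*(X)$ has dimension two in degree two and dimension one in degree one, and is otherwise zero.

The space $\Sigma$ is the zero set of a section of $\Hom(L,\C^{R+n})$. Let $\mathsf{u}$ be the pull-back of the Thom class, which is supported on $\Sigma$. For $e\geq0$ and $\gamma\in\HB_*(X)$ we put
$$g_e(\gamma)=\big(c_1(L)^e\,\mathsf{u}\big)\cap\big([P]\times\gamma\times[\CP^{R-1}]\big)\in\HB_*(\Sigma)=\HB_{*+1}(G_1).$$

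\begin{lem}\label{lem lift}
The class $g_e(\gamma)$ is the restriction to $G_1$ of a class $\tilde g_e(\gamma)\in\HB_*(\R_1)$.
\end{lem}

\proof The obstruction is the push-forward of $g_e(\gamma)$ from $\Sigma$ to $\HB_*(P)\cong H^*(P)$. Perform the same construction on $P\times\RR$, with the map $(1-t)s+t\iota$. The resulting cohomology class restricts to our obstruction at $t=0$. It restricts to zero at $t=1$, where $\Sigma$ is empty.\endproof

We choose such lifts, and denote their restrictions to $P^\circ$ by
$$\omega_e(\gamma)\in H^{2e+2n+1-\deg\gamma}(P^\circ).$$
Classes on $\R_1$ can be multiplied: take their cross product, apply Gysin restriction to the diagonal $P\subset P^p$, and push forward along \eqref{eqn sum}. For $v\in H^*(P)$ we obtain in this way classes
\begin{equation}\label{eqn products}
v\cap\big(\tilde g_{e_1}(\gamma_1)\cdots\tilde g_{e_p}(\gamma_p)\big)\in\HB_*(\R_p).
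\end{equation}
On $P^\circ$ they restrict to the cup products $\pm v\,\omega_{e_1}(\gamma_1)\cdots\omega_{e_p}(\gamma_p)$.

Now take $P=N_k$. Let $\Lambda_p$ be the vector space whose basis consists of all pairs $(u,\be)$ with $\be\in\ZZ^p_{\geq0}$ and $u\in\mathcal{U}_{k-\kappa(\be)}$. The group $\mathfrak{S}_p$ acts on it by permuting $\be$.

\begin{prop}\label{prop layers}
The group $\HB_*(G_p(N_k))$ is spanned by restrictions of the classes \eqref{eqn products}. It is isomorphic to the part of $\HB_*(X)^{\otimes p}\otimes\Lambda_p$ on which $\mathfrak{S}_p$ acts by the sign character, where $\gamma_1\otimes\cdots\otimes\gamma_p\otimes(u,\be)$ is given the degree
$$4nk-\deg u-\sum\nolimits_i(2e_i+2n+1-\deg\gamma_i).$$
\end{prop}

\proof Let $\widetilde G$ be the preimage of $G_p$ under \eqref{eqn sum}. Let
$$O\subset X^p\times N_k\times\big(\CP^{R-1}\times(0,\infty)\big)^p$$
be the open set on which the lines $L_i$ attached to any one point of $X$ are linearly independent. Then $\widetilde G$ is the zero set in $O$ of a section of $\bigoplus_i\Hom(L_i,\C^{R+n})$. Write $\tilde\pi:\widetilde G\to X^p$ and $\varpi:X^p\to\Sym^pX$ for the projections.

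For each $(u,\be)$ we define a morphism from $R\tilde\pi_!\QQ$ to a shift of the constant sheaf on $X^p$. We multiply by the Thom class $\mathsf{u}_1\cdots\mathsf{u}_p$ and by $F_{u,\be}$, with $\xi_i=c_1(L_i)$. We then extend by zero from $O$ and integrate over the oriented manifold $N_k\times(\CP^{R-1}\times(0,\infty))^p$. Composing with pull-back along the proper map $\widetilde G\to G_p$, and projecting to the sign part, we get a morphism
$$\Phi:R\pi_!\QQ\to(\varpi_*\QQ\otimes\Lambda_p^*)^{\textup{sgn}}$$
in the derived category of sheaves on $\Sym^pX$. Here the vector dual to $(u,\be)$ is placed in degree $4nk-(2n+1)p-\deg F_{u,\be}$.

We claim that $\Phi$ is an isomorphism, and check this on the stalk at $\sum_ip_ix^i$. Let $G(\bx)$ be the fibre of $\pi$ there, and let $\widetilde G(\bx)$ be the fibre of $\tilde\pi$ over the ordering of these points in blocks. The stalk of the source is $H^*_c(G(\bx))$. The stalk of the target is the space of functionals on $\Lambda_p$ which are alternating in each block. Such a functional is freely specified by its values on the admissible pairs $(u,\be)$.

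Since the lines in each block are independent, Lemma~\ref{lem transversal} shows that $\widetilde G(\bx)$ is cut out transversally. So the morphism attached to $(u,\be)$ sends $\eta\in H_c^*(G(\bx))$ to $\int_{\widetilde G(\bx)}\eta\,F_{u,\be}$. A permutation changes the orientation of $(0,\infty)^p$ by its sign, so these integrals, taken over all orderings, already lie in the sign part. If $h$ is positive definite on $S$, the decompositions of $h$ into $\dim S$ positive operators of rank one correspond, under conjugation by $h^{-1/2}$, to orthogonal decompositions of $S$ into lines. Hence $\widetilde G(\bx)\to G(\bx)$ is the product of the full flag bundles of $S_1,\ldots,S_l$, and
$$\Phi(\eta)(u,\be)=\pm\int_{G(\bx)}\eta\cdot\partial_\bp F_{u,\be}.$$
As $G(\bx)\simeq Z_k(\bx,\bp)$, the claim follows from Poincar\'e duality and Prop.~\ref{prop basis}.

Taking compactly supported cohomology and dualising gives the stated isomorphism. The polynomial $F_{u,\be}$ is a sum of monomials $v\,\xi_1^{f_1}\cdots\xi_p^{f_p}$ with $v\in H^*(N_k)$. By construction, the transpose of the morphism attached to such a monomial sends $\gamma_1\times\cdots\times\gamma_p$ to the restriction of $\pm v\cap(\tilde g_{f_1}(\gamma_1)\cdots\tilde g_{f_p}(\gamma_p))$. So these restrictions span.\endproof

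\begin{thm}\label{thm betti}
For irrational $\theta$ and every $n\geq1$, the Betti numbers of the moduli spaces of framed instantons on $S^4_\theta$ are given by
$$\sum_{k\geq0}P_t(\M_{n,k})\,q^k=\prod_{e\geq0}\frac{\big(1+t^{2e+2n-1}q^{\kappa(e)}\big)^2}{\big(1-t^{2e}q^{\kappa(e)}\big)\big(1-t^{2e+2n}q^{\kappa(e)}\big)}.$$
For any choice of the lifts in Lemma~\ref{lem lift}, the ring $H^*(\M_{n,k};\QQ)$ is generated by the Chern classes of $V$ and the classes $\omega_e(\gamma)$.
\end{thm}

\proof By Prop.~\ref{prop layers}, restriction from $\R_p$ to $G_p$ is surjective. The long exact sequences therefore break up into short exact sequences
$$0\to\HB_*(\R_{p-1})\to\HB_*(\R_p)\to\HB_*(G_p)\to0.$$
Thus $\HB_*(\R_k)$ is isomorphic to $\bigoplus_{p\leq k}\HB_*(G_p)$ and is spanned by the classes \eqref{eqn products}. By \eqref{eqn resolution} and Prop.~\ref{prop N}, this gives the generators.

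To count, we sum Prop.~\ref{prop layers} over $p$ and $k$. The classes $u$ contribute the factor \eqref{eqn N}. The rest is the free algebra on symbols $(e,\gamma)$, with $\gamma$ in a basis of $\HB_*(X)$, of degree $2e+2n+1-\deg\gamma$ and weight $\kappa(e)$. Because of the sign character, the two symbols with $\deg\gamma=2$ are exterior generators and the symbol with $\deg\gamma=1$ is a polynomial generator. These give the remaining factors.\endproof

The substitution $e=n(m-1)+a$ turns this product into \eqref{eqn main}.

\begin{thm}\label{thm onto}
For irrational $\theta$ and all $n\geq1$, $k\geq0$, the map $\vartheta^*:H^*(\B_{n,k};\QQ)\to H^*(\M_{n,k};\QQ)$ is surjective.
\end{thm}

\proof Fix $d$ and choose the lifts of Lemma~\ref{lem lift} for $P_d$. Their Gysin restrictions are lifts for $N_k\subset P_d$. With this choice, all the generators in Theorem~\ref{thm betti} extend from $M_k$ to $P_d^\circ$. So $H_*(M_k;\QQ)\to H_*(P_d^\circ;\QQ)$ is injective for every $d$. By \eqref{eqn limit}, $\vartheta'$ is injective on rational homology. By Prop.~\ref{prop factor} so is $\vartheta$, since $M_k$ has real dimension $4nk$.\endproof

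\subsection{The Atiyah--Jones theorem}
We return to integer coefficients, and compare the resolutions for $N_k$ and for $P_d$. On $P_d$ the nullity is no longer bounded by $k$, so we first estimate the error made by truncating the resolution.

\begin{lem}\label{lem truncate}
If $2nd>p(2R+2)$, then $H^j_c(\R_p(P_d)\setminus P_d^\circ)=0$ for $j\geq\dim P_d-p$.
\end{lem}

\proof Let $\mathcal{H}^b$ be the $b$-th direct image with compact supports of $\ZZ$ under the projection to $P_d\setminus P_d^\circ$. Its stalks vanish at points of nullity at most $p$. We claim that its non-zero stalks lie over a set of dimension less than $\dim P_d-b-p$.

Suppose that $s(m,\cdot\,)$ has kernels of dimensions $\nu_1,\ldots,\nu_l\geq1$ at $l\leq d$ distinct points. Since $E_d$ interpolates at these points, such $m$ lie in the smooth images of finitely many manifolds of dimension at most
$$\dim P_d-\sum\nolimits_i\big(2\nu_i(\nu_i+n)-2\big).$$
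The same bound holds for the Hausdorff dimension of these images, and hence for their covering dimension. If there are no further kernels, a non-zero stalk requires $\sum_i\nu_i>p$ and $b\leq\sum_i\nu_i^2$. The claim then follows from $\nu^2+2n\nu-2\geq\nu$. The points with at least $d$ kernels form a set of dimension at most $\dim P_d-2nd$. The space of all weights of rank at most $p$ has dimension at most $p(2R+1)$, which bounds $b$, so the claim holds for these points too.

A sheaf whose non-zero stalks lie over a set of dimension at most $\delta$ has $H^a_c=0$ for $a>\delta$. Indeed, it is a filtered union of iterated extensions of sheaves generated by one local section. Each of these is extended by zero from the support of that section, a locally compact set of dimension at most $\delta$. The lemma now follows from the Leray spectral sequence.\endproof

\begin{prop}\label{prop compare}
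The map $\vartheta'$ has vanishing relative homology in degrees less than $\ep(k+1)$.
\end{prop}

\proof Put $c=\ep(k+1)$. Take $d\geq c$ so large that Lemma~\ref{lem truncate} holds for $p=c$, and write $P=P_d$. By \eqref{eqn limit} it suffices to show that $H_i(P^\circ,M_k)=0$ for $i<c$.

Pulling back the Thom class of $0\in E_d$ gives a morphism $\ZZ_{\R_c(N_k)}[-\dim E_d]\to\ZZ$ in the derived category of sheaves on $\R_c(P)$. Let $\mathcal{C}$ be its cone. For locally closed $Y\subset\R_c(P)$ we put
$$\mathsf{H}_i(Y)=H_c^{\dim P-i}(Y;\mathcal{C}).$$
These groups have long exact sequences for decompositions into an open and a closed part. Suppose that $Y$ is an oriented manifold of dimension $\dim P-\delta$, and that $0$ is a regular value of $Y\to E_d$, with preimage $Y_0$. Then Poincar\'e duality gives $\mathsf{H}_i(Y)=H_{i-\delta}(Y,Y_0)$. In particular $\mathsf{H}_i(P^\circ)=H_i(P^\circ,M_k)$, and $\mathsf{H}_*(\R_0(P))=0$.

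Let $1\leq p\leq c$, and let $Y$ be the fibre of $\pi:G_p(P)\to\Sym^pX$ over $\sum_ip_ix^i$. It is a bundle of open convex cones over the analogue $Z_P$ of $Z=Z_k(\bx,\bp)$. By interpolation, $Z_P$ is a bundle of affine spaces over $N_k\times\prod_i\Gr_{p_i}(\C^R)$. The dimension of $Y$ is given by \eqref{eqn codim}, and $0$ is a regular value by Lemma~\ref{lem transversal}. Hence $\mathsf{H}_i(Y)=H_{i-\delta(\bp)}(Z_P,Z)$.

By Props.~\ref{prop N} and~\ref{prop basis}, both of the maps
$$H^*\Big(\BU\times\prod\nolimits_i\BU(p_i)\Big)\to H^*(Z_P)\to H^*(Z)$$
are surjections of free abelian groups. Put $|\be|=2\sum_ie_i-\sum_ip_i(p_i-1)$. The outer two groups have Poincar\'e series
$$\sum\nolimits_\be t^{|\be|}P_t(\BU)\qquad\text{and}\qquad\sum\nolimits_\be t^{|\be|}P_t(N_{k-\kappa(\be)}),$$
summed over admissible $\be$, where $N_j=\emptyset$ for $j<0$. By Prop.~\ref{prop N}, the terms indexed by $\be$ agree in degrees less than $|\be|+c-\ep\kappa(\be)$. By \eqref{eqn inequalities},
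$$\delta(\bp)+|\be|+c-\ep\kappa(\be)=c+\sum\nolimits_{i=1}^p\big(2e_i+2n+1-\ep\kappa(e_i)\big)\geq c+2p.$$
So both surjections are bijective in degrees less than $c+2p-\delta(\bp)$, and therefore $\mathsf{H}_i(Y)=0$ for $i<c+2p$.

Since $\Sym^pX$ has dimension $2p$, the Leray spectral sequence of $\pi$ gives $\mathsf{H}_i(G_p(P))=0$ for $i<c$. It follows that $\mathsf{H}_i(\R_c(P))=0$ for $i<c$. Finally, $\R_c(N_k)\setminus M_k$ has no compactly supported cohomology, because $c\geq k$. So Lemma~\ref{lem truncate} gives $\mathsf{H}_i(\R_c(P)\setminus P^\circ)=0$ for $i\leq c$. The exact sequence
$$\mathsf{H}_{i+1}(\R_c(P)\setminus P^\circ)\to\mathsf{H}_i(P^\circ)\to\mathsf{H}_i(\R_c(P))$$
completes the proof.\endproof

\begin{thm}\label{thm aj}
Let $\theta$ be irrational and $k\geq0$.
\begin{enumerate}
\item For $n\geq2$, the map $\vartheta:\M_{n,k}\to\B_{n,k}$ is bijective on homotopy groups and on integral homology in degrees at most $2k$, and surjective in degree $2k+1$.
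\item For $n=1$, it is bijective on integral homology in degrees less than $k$, and surjective in degree $k$.
\end{enumerate}
In both cases it fails to be surjective on rational homology in the next degree.
\end{thm}

\proof The homological statements in (1) and (2) follow from Props.~\ref{prop factor} and~\ref{prop compare}. By Lemma~\ref{lem transversal}, the closed algebraic subset $N_k\setminus M_k$ has complex codimension at least $n$. For $n\geq2$ the space $M_k$ is therefore simply connected, as is $\B_{n,k}$, and Whitehead's theorem gives the statement on homotopy groups.

Omit the factor $(1-q)^{-1}$ from the product in Theorem~\ref{thm betti}, and view the other factors as generators, with a degree and a weight. The Betti numbers of $\M_{n,k}$ count the monomials of weight at most $k$. Those of $\B_{n,k}$ do not depend on $k$, so by (1) and (2) they count all monomials. It remains to exhibit a monomial of degree $\ep(k+1)$ and weight $k+1$. For $n\geq2$ we take $(t^2q)^{k+1}$. For $n=1$ we take $(t^2q^2)^{(k+1)/2}$ or $(tq)(t^2q^2)^{k/2}$, according to the parity of $k$.\endproof

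\subsection{Charge one, rank one and unframed instantons}
We close with two cases in which the product formula can be checked independently, and with its consequence for unframed instantons.

For $k=1$, the maps $B_1,B_2$ are scalars and regularity means that $I$ and $J$ are non-zero. Recording the line spanned by $I$ exhibits $\M_{n,1}$ as the complement of $\CP^{n-1}\times X$ in a vector bundle of rank $n+1$ over $\CP^{n-1}$. Alexander duality gives
$$P_t(\M_{n,1})=(1+t^2+\cdots+t^{2n-2})(1+2t^{2n-1}+t^{2n}),$$
which is the coefficient of $q$ in \eqref{eqn main}. In rank two, the case considered in \cite{bl}, this is $(1+t^2)(1+2t^3+t^4)$. The classical framed moduli space is $\RR^5\times\textup{SO}(3)$, with Poincar\'e polynomial $1+t^3$, and the classical space of connections $\Omega^3_0S^3$ is rationally acyclic. Thus Theorems~\ref{thm betti} and~\ref{thm onto} both fail at $\theta=0$, although the dimension of the moduli space is undeformed.

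For $n=1$ and $k\geq1$ there are no classical instantons, whereas on $S^4_\theta$ each of the rank one modules of positive charge found in \cite{pet} carries a $4k$-dimensional family. In this case regularity is equivalent to the invertibility of $B_1$ and $B_2$. Indeed, if $B_j$ is singular, then \eqref{eqn complex} shows that either $\ker B_j$ is an invariant subspace of $\ker J$, or $\im B_j$ is an invariant subspace containing $\im I$. The converse follows by taking determinants. So $\M_{1,k}$ is the variety of conjugacy classes of pairs of invertible matrices for which $B_1B_2-\lambda B_2B_1$ has rank one. This is a character variety of the punctured torus. Here \eqref{eqn main} reduces to G\"ottsche's formula \cite{got}, evaluated on the Betti numbers of $\C^*\times\C^*$, in agreement with the known relation between this character variety and the Hilbert scheme of points \cite{hlv,gro}.

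Finally, $\U(n)$ acts on $\M_{n,k}$ by changing the framing, and the quotient is the moduli space of unframed instantons. The points fixed by a maximal torus are the direct sums of rank one instantons, so the fixed set is the disjoint union of the products $\M_{1,k_1}\times\cdots\times\M_{1,k_n}$ with $\sum_ik_i=k$. At $t=1$, the product \eqref{eqn main} is the $n$-th power of the product for rank one. Hence $\M_{n,k}$ and the fixed set have the same total Betti number, and by the localisation theorem the action is equivariantly formal over $\QQ$. The Poincar\'e series of the space of instantons, taken equivariantly for the full gauge group as in \cite{ab}, is therefore
$$P_t^{\U(n)}(\M_{n,k})=P_t(\M_{n,k})\prod\nolimits_{i=1}^n(1-t^{2i})^{-1}.$$

\end{document}
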